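# Fischer decompositions for Hermitian and hyperkähler symplectic Dirac operators in any dimension and any number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eelbode and Muarem decomposed harmonic polynomials on $\mathbb C^n$, $n\ge3$, with values in symplectic spinors into Hermitian symplectic monogenics. They left the hyperkähler case open. We extend their theorem to every dimension and every number of vector variables, and we compute the norms of all embedding factors. We then settle the hyperkähler case. The dual pair is $\mathsf{Sp}(p)\times\mathfrak{su}(1,3)$, and there is an orthogonal Fischer decomposition with explicit norms which refines the Hermitian one. We also prove a hyperkähler Fischer decomposition in any number of variables. No stable range is assumed.

## 1. Introduction

### Previous results

The Fischer decomposition for the symplectic Dirac operator $D_s$ is due to De Bie, Somberg and Souček [DSS]. A complex structure gives a second operator $D_t$ and the dual pair $\mathsf U(n)\times\mathfrak{su}(1,2)$ [Mu1, EM]. To my knowledge, the best result for this system is the main theorem of Eelbode and Muarem [EM]. For one vector variable and $n\geq3$, it states that

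$$
\mathcal H_{a,b}\otimes\mathbb S^\infty_{(r)}=\bigoplus_{\substack{0\le j\le a,\ 0\le i\le b\\ i+j\le r}}\mathbb X_z^{\,b-i}(\mathbb X_z^\dagger)^{j}\,\mathcal M_{a-j,i}^{(b+r-i-j)}. \tag{1}
$$

Here $\mathcal H_{a,b}$ denotes the harmonics of bidegree $(a,b)$ and $\mathbb S^\infty_{(r)}$ the spinors of Hermite degree $r$. The space $\mathcal M_{a,b}^{(r)}$ consists of the solutions of $D_sf=D_tf=0$ of these degrees, and $\mathbb X_z,\mathbb X_z^\dagger$ are generators of a transvector algebra. The norms of the embedding factors are not computed in [EM]. The hyperkähler analogue is posed as an open problem in its last section.

Symplectic Dirac operators in several variables, without a complex structure, are studied in [Mu2]. For ordinary spinors, the Hermitian and quaternionic decompositions in one variable are in [BDES, BDELS]. The Euclidean decomposition in several variables is proved in the stable range in [LS].

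### What is new

- **Theorem A** extends (1) to all $n\ge1$ and any number $k$ of vector variables. It shows that each embedding factor is an explicit positive multiple of an isometry, which gives Parseval and inversion formulas. These add to (1) even when $k=1$.
- **Theorem B** solves the hyperkähler problem of [EM] in every dimension. It splits each summand of (1) orthogonally into copies of spaces of quaternionic monogenics, again with exact norms.
- **Theorem C** gives the hyperkähler decomposition in any number of variables. Multiplicities occur, and the embedding factors resolve them.

The dual pairs themselves and the abstract tensor product multiplicities are classical [H, KV, S]; see [KL] for the associated Pieri algebras. The contribution here is the explicit decomposition into solutions of the Dirac systems.

Our main tool adapts the lowering operators of Gelfand–Tsetlin theory (Nagel–Moshinsky, Zhelobenko), in the quantum minor form due to Nazarov–Tarasov and Molev; see [Mo1]. Gelfand–Tsetlin formulas for $\mathfrak u(p,q)$ go back to Gelfand and Graev [GG]. The use of projected monomials as bases of multiplicity spaces appears, for finite-dimensional modules, in [MY].

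## 2. Setting and results

We write $(x)_c=x(x+1)\cdots(x+c-1)$ and $x\cdot y=\sum x_jy_j$. A partition $\lambda$ has size $|\lambda|$ and $\ell(\lambda)$ nonzero parts. We write $\nu\prec\lambda$ if $\lambda/\nu$ is a horizontal strip, that is, if the parts of $\nu$ interlace those of $\lambda$.

We use the Fock model of the symplectic spinors. The Bargmann transform identifies $\mathbb S^\infty_{(r)}$ with the space $S_r$ of homogeneous polynomials of degree $r$ in $w\in\mathbb C^n$. It turns $q_j-\partial_{q_j}$ and $q_j+\partial_{q_j}$ into $\sqrt2\,w_j$ and $\sqrt2\,\partial_{w_j}$. The operators of [EM] become

$$
\tfrac12(D_s+iD_t)=-\sqrt2\,\partial_z\cdot\partial_w,\qquad \tfrac12(D_s-iD_t)=\sqrt2\,w\cdot\partial_{\bar z}.
$$

Spinor-valued polynomials in $k$ vector variables $z_1,\dots,z_k\in\mathbb C^n$ form the space

$$
\mathcal P=\mathbb C[z_1,\dots,z_k,\bar z_1,\dots,\bar z_k,w].
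$$

We give $\mathcal P$ the positive definite Fischer product: $\|1\|=1$, and each coordinate is adjoint to the corresponding derivative. The group $\mathsf U(n)$ acts unitarily, with $w$ transforming like $\bar z_i$. We drop the metaplectic character $\det^{-1/2}$, which plays no role.

### 2.1 The Hermitian case

Put

$$
X_i=\bar z_i\cdot\partial_w,\qquad Y_i=z_i\cdot w,\qquad X_i^*=w\cdot\partial_{\bar z_i},\qquad Y_i^*=\partial_{z_i}\cdot\partial_w .
$$

A polynomial is called

- *h-monogenic* if it is killed by all $X_i^*$ and $Y_i^*$;
- *harmonic* if it is killed by all $\partial_{z_i}\cdot\partial_{\bar z_j}=[Y_i^*,X_j^*]$;
- *simplicial* if it is killed by $z_i\cdot\partial_{z_j}$ and $\bar z_i\cdot\partial_{\bar z_j}$ for all $i<j$.

Let $\mathcal H_{\alpha,\beta}$ be the space of scalar simplicial harmonics of degree $\alpha_i$ in $z_i$ and $\beta_i$ in $\bar z_i$. For $a=(a_1,\dots,a_k)$ and $b=(b_0,b_1,\dots,b_k)$, let $\mathcal M_{a;b}$ be the space of simplicial h-monogenics of degree $a_i$ in $z_i$, $b_i$ in $\bar z_i$ and $b_0$ in $w$.

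Let $\Pi$ be the orthogonal projection of $\mathcal P$ onto its simplicial harmonics. We use the following classical fact [KV, H, GW].

**(F1)** The space $\mathcal H_{\alpha,\beta}$ is nonzero if and only if $\alpha,\beta$ are partitions with $\ell(\alpha)+\ell(\beta)\le n$. It is then $\mathsf U(n)$-irreducible with highest weight $(\alpha_1,\alpha_2,\dots,0,\dots,-\beta_2,-\beta_1)$. The same holds for $\mathcal M_{a;b}$, which is the analogous space with the extra variable $\bar z_0=w$.

**Theorem A.** *Let $n,k\ge1$ and $r\ge0$. Suppose $\mathcal H_{\alpha,\beta}\neq0$, and put $s=\ell(\alpha)$, $t=\ell(\beta)$. There is an orthogonal decomposition into inequivalent irreducible $\mathsf U(n)$-modules*

$$
\mathcal H_{\alpha,\beta}\otimes S_r=\bigoplus_{(a,b)}\mathcal I_{a;b}\,\mathcal M_{a;b},\qquad
\mathcal I_{a;b}=\Pi\prod_{i=1}^sY_i^{c_i}\prod_{j=1}^tX_j^{d_j},
$$

*where $c_i=\alpha_i-a_i$ and $d_j=\beta_j-b_j$. The sum is over the partitions $a,b$ with*

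$$
a\prec\alpha,\qquad \beta\prec b,\qquad \ell(a)+\ell(b)\le n,\qquad |\alpha|-|a|+|b|-|\beta|=r.
$$

*For $v\in\mathcal M_{a;b}$ we have $\|\mathcal I_{a;b}v\|^2=K_{a;b}\|v\|^2$, where $K_{a;b}$ is the positive number*

$$
\begin{aligned}
K_{a;b}={}&\prod_{j=1}^t\left[d_j!\,\frac{\prod_{i=0}^{j-1}(b_i-\beta_j+j-i)_{d_j}}{\prod_{i=1}^{j-1}(\beta_i-\beta_j+j-i+1)_{d_j}}\right]\\
&\times\prod_{i=1}^s\left[c_i!\,\frac{\prod_{j=0}^t(n+1+a_i+b_j-i-j)_{c_i}}{\prod_{j=1}^t(n+1+a_i+\beta_j-i-j)_{c_i}}\ \prod_{j=1}^{i-1}\frac{(a_j-\alpha_i+i-j)_{c_i}}{(\alpha_j-\alpha_i+i-j+1)_{c_i}}\right].
\end{aligned}\tag{2}
$$

*Consequently every $f\in\mathcal H_{\alpha,\beta}\otimes S_r$ equals $\sum\mathcal I_{a;b}f_{a;b}$, where*

$$
f_{a;b}=K_{a;b}^{-1}\operatorname{pr}_{\mathcal M_{a;b}}\prod_j(X_j^*)^{d_j}\prod_i(Y_i^*)^{c_i}f,\qquad
\|f\|^2=\sum K_{a;b}\|f_{a;b}\|^2 .
$$

The proof also expresses $\mathcal I_{a;b}$ as a product of explicit determinantal differential operators.

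For $k=1$ we have $\mathcal M_{a,b}^{(r)}=\mathcal M_{(a);(r,b)}$ and $\ker\Pi=|z|^2\mathcal P$. The operators $X,Y$ commute with $|z|^2=[X,Y]$, so $\Pi Y^cX^d=(\Pi X)^d(\Pi Y)^c$ on harmonics. Up to scalars depending on the degree, $\Pi X$ and $\Pi Y$ are $\mathbb X_z$ and $\mathbb X_z^\dagger$. Thus (1) is the case $k=1$, $n\ge3$ of the first assertion.

For example, take $k=1$, $\alpha=\beta=(1)$ and let $v$ be the first coordinate of $w$. Then $\Pi YXv=(z\cdot w)Xv-\frac1n|z|^2v$. Its squared norm is $(n^2-1)/n$, as (2) predicts.

### 2.2 The hyperkähler case

Let $n=2p$, $J=\begin{pmatrix}0&I_p\\-I_p&0\end{pmatrix}$ and $\omega(x,y)=x\cdot Jy$. The maps $z\mapsto iz$, $z\mapsto J\bar z$ and their product are the three complex structures of $\mathbb H^p=\mathbb C^{2p}$. They commute with the compact symplectic group $\mathsf{Sp}(p)\subset\mathsf U(2p)$.

Put $m=2k$ and

$$
u_0=w,\qquad u_{2i-1}=\bar z_i,\qquad u_{2i}=Jz_i .
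$$

These vectors all transform in the same way under $\mathsf{Sp}(p)$. For $1\le i\le m$ define the invariant operators

$$
A_i=u_i\cdot\partial_w,\qquad B_i=\omega(u_i,w).
$$

The operator $D_t$ arises from $D_s$ by rotating the gradient with the first complex structure. The second structure replaces $(\partial_z,\partial_{\bar z})$ by $(J\partial_{\bar z},J\partial_z)$. Hence $D_s$ and its three rotations have the same span as

$$
w\cdot\partial_{\bar z},\qquad w\cdot J\partial_z,\qquad \omega(\partial_{\bar z},\partial_w),\qquad \partial_z\cdot\partial_w .
$$

For $z=z_i$ these are $A_{2i-1}^*,A_{2i}^*,B_{2i-1}^*,B_{2i}^*$. We therefore call a polynomial *q-monogenic* if it is killed by all $A_i^*$ and $B_i^*$.

Write $e_{ij}=u_i\cdot\partial_{u_j}$ and $\omega_{ij}=\omega(u_i,u_j)$. Define:

- $\mathcal H^{\mathbb H}_\mu$, the scalar polynomials of degree $\mu_i$ in $u_i$ killed by $e_{ij}$ and $\omega_{ij}^*$ for $1\le i<j\le m$;
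- $\mathcal Q_\lambda$, for $\lambda=(\lambda_0,\dots,\lambda_m)$, the q-monogenics of degree $\lambda_i$ in $u_i$ killed by $e_{ij}$ for $1\le i<j\le m$.

Since $A_j^*=e_{0j}$, $B_i^*=\omega_{i0}^*$ and $[B_i^*,A_j^*]=\omega_{ij}^*$, the space $\mathcal Q_\lambda$ is the analogue of $\mathcal H^{\mathbb H}_\mu$ with the index $0$ included. The following is classical [H, GW].

**(F2)** The space $\mathcal H^{\mathbb H}_\mu$ is nonzero if and only if $\mu$ is a partition with $\ell(\mu)\le p$. It is then $\mathsf{Sp}(p)$-irreducible with highest weight $\mu$. The same holds for $\mathcal Q_\lambda$.

For $k=1$, put $R=e_{21}=Jz\cdot\partial_{\bar z}$, and let $\Pi_{\mathcal M}$ be the orthogonal projection onto the h-monogenics.

**Theorem B.** *Let $k=1$ and $n=2p\ge2$.*

*(i) The four Dirac operators and their adjoints generate $\mathfrak{sl}_4(\mathbb C)$, whose skew-adjoint elements form $\mathfrak{su}(1,3)$. The space of q-monogenic polynomials is $\bigoplus_\lambda\bigoplus_{d=0}^{\lambda_1-\lambda_2}R^d\mathcal Q_\lambda$.*

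*(ii) If $\mathcal M_{a,b}^{(r)}\ne0$, there is an orthogonal decomposition into inequivalent irreducible $\mathsf{Sp}(p)$-modules*

$$
\mathcal M_{a,b}^{(r)}=\bigoplus_\lambda\mathcal J_\lambda\mathcal Q_\lambda,\qquad \mathcal J_\lambda=\Pi_{\mathcal M}B_1^cA_2^eR^d .
$$

*The sum is over the partitions $\lambda=(\lambda_0,\lambda_1,\lambda_2)$ with $\ell(\lambda)\le p$ for which $c=\frac12(a+b+r-|\lambda|)$ is a nonnegative integer and*

$$
\lambda_0\ge r-c\ge\lambda_1\ge b-c\ge\lambda_2 .
$$

*The other exponents are $d=\lambda_1-b+c$ and $e=\lambda_0-r+c$. For $v\in\mathcal Q_\lambda$ we have $\|\mathcal J_\lambda v\|^2=K'_\lambda\|v\|^2$, where $K'_\lambda$ is the positive number*

$$
\begin{aligned}
K'_\lambda={}&c!\,d!\,e!\,(\lambda_1-\lambda_2-d+1)_d\,\frac{(\lambda_0-\lambda_1-e+1)_e(\lambda_0-\lambda_2-e+2)_e}{(r-b+2)_e}\\
&\times(n+\lambda_0+\lambda_1)_c\,\frac{(n+\lambda_0+\lambda_2-1)_c}{(n+\lambda_0+\lambda_2+d-1)_c}\,\frac{(n+\lambda_1+\lambda_2-2)_c}{(n+\lambda_1+\lambda_2+e-2)_c}.
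\end{aligned}\tag{3}
$$

*The last quotient is read as $1$ when $e=0$.*

*(iii) The space $\mathcal P$ is the orthogonal sum of the irreducible modules $|z|^{2j}\mathcal I\mathcal J_\lambda\mathcal Q_\lambda$. Here $j\ge0$, $\mathcal I$ runs over the embeddings of Theorem A into all the spaces $\mathcal H_{\alpha,\beta}\otimes S_r$, and $\mathcal J_\lambda$ runs over the embeddings of (ii) into the domain of $\mathcal I$. The map $|z|^{2j}\mathcal I\mathcal J_\lambda$ multiplies squared norms by $j!\,(n+\alpha+\beta)_j\,K\,K'_\lambda$, with $K$ given by (2).*

So the entry left open in the table of [EM] is $\mathsf{Sp}(p)\times\mathfrak{su}(1,3)$, a realisation of Howe's pair $(\mathsf{Sp}(p),\mathsf O^*(6))$.

For general $k$, let $\Pi^{\mathbb H}$ be the orthogonal projection of $\mathcal P$ onto $\bigoplus_\mu\mathcal H_\mu^{\mathbb H}\otimes\mathbb C[w]$.

**Theorem C.** *Let $p,k\ge1$ and $r\ge0$, and suppose $\mathcal H_\mu^{\mathbb H}\ne0$. Then*

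$$
\mathcal H^{\mathbb H}_\mu\otimes S_r=\bigoplus_{(\lambda,\nu)}\mathcal E_{\lambda,\nu}\mathcal Q_\lambda,\qquad
\mathcal E_{\lambda,\nu}=\Pi^{\mathbb H}\prod_{i=1}^mB_i^{\mu_i-\nu_i}\prod_{i=1}^mA_i^{\nu_i-\lambda_i}.
$$

*The sum is over the partitions $\lambda=(\lambda_0,\dots,\lambda_m)$ and $\nu=(\nu_1,\dots,\nu_m)$ with*

$$
\nu\prec\mu,\qquad\nu\prec\lambda,\qquad\ell(\lambda)\le p,\qquad|\lambda|+|\mu|-2|\nu|=r. \tag{4}
$$

*Each $\mathcal E_{\lambda,\nu}$ is injective on $\mathcal Q_\lambda$.*

In Theorem C, summands with the same $\lambda$ are independent. We do not claim that they are orthogonal, and we give no norm formula for them.

## 3. Projected monomials and their norms

Theorems A and B both follow from one proposition. Let $I=\{-s,\dots,t\}$, and let $\mathfrak{gl}_I$ have the standard basis $E_{ij}$, $i,j\in I$. Let $V$ be a $\mathfrak{gl}_I$-module with a positive definite inner product such that:

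- $V$ is a direct sum of finite-dimensional weight spaces;
- $E_{ij}$ is locally nilpotent for $i<j$;
- $E_{ij}^*=\varepsilon_i\varepsilon_jE_{ji}$, where $\varepsilon_i=-1$ for $i<0$ and $\varepsilon_i=1$ for $i\ge0$.

Let $V^+$ be the joint kernel of all $E_{ij}$ with $i<j$. Let $V'$ be the joint kernel of those with $i<j$ and $i,j\neq0$. Let $\pi$ be the orthogonal projection onto $V'$. It preserves weights, and $\pi E_{ji}=0$ for $i<j$, $i,j\ne0$.

Put $F_i=E_{i0}$ for $i>0$ and $F_i=E_{0i}$ for $i<0$. For nonnegative integers $\gamma=(\gamma_i)_{i\ne0}$ put

$$
F^\gamma=F_{-s}^{\gamma_{-s}}\cdots F_{-1}^{\gamma_{-1}}\,F_t^{\gamma_t}\cdots F_1^{\gamma_1}.
$$

**Proposition 1.** *(i) The vectors $\pi F^\gamma v$, with $v\in V^+$ a weight vector, span $V'$.*

*(ii) Let $v\in V^+$ have weight $\Lambda$. Put $l_j=\Lambda_j-j$, and put $h_j=l_j+\gamma_j+1$ for $j>0$ and $h_j=l_j-\gamma_j$ for $j<0$. If no denominator in*

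$$
\kappa=\prod_{i>0}\gamma_i!\,\frac{\prod_{0\le j<i}(l_j-l_i-\gamma_i)_{\gamma_i}}{\prod_{0<j<i}(h_j-l_i-\gamma_i)_{\gamma_i}}\ \prod_{i<0}\gamma_i!\,\frac{\prod_{j>i}(l_j-l_i+1)_{\gamma_i}}{\prod_{j>i,\,j\ne0}(h_j-l_i)_{\gamma_i}} \tag{5}
$$

*vanishes, then $\|\pi F^\gamma v\|^2=\kappa\|v\|^2$.*

### 3.1 Quantum minors

We recall some standard facts [Mo1, Mo2]. Put $E_{ab}(u)=E_{ab}+u\delta_{ab}$. The quantum minor with rows $a_1,\dots,a_N$ and columns $b_1,\dots,b_N$ has a column expansion and a row expansion:

$$
\begin{aligned}
E^{a_1\dots a_N}_{b_1\dots b_N}(u)
&=\sum_\sigma\operatorname{sgn}\sigma\;E_{a_{\sigma(1)}b_1}(u)\cdots E_{a_{\sigma(N)}b_N}(u-N+1)\\
&=\sum_\sigma\operatorname{sgn}\sigma\;E_{a_1b_{\sigma(1)}}(u-N+1)\cdots E_{a_Nb_{\sigma(N)}}(u).
\end{aligned}
$$

It is alternating in the rows and in the columns. The commutator of $E_{ij}$ with a minor is the minor with row $j$ replaced by $i$, minus the minor with column $i$ replaced by $j$. A term is absent if the index to be replaced does not occur.

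The Capelli determinant $E^{1\dots N}_{1\dots N}(u)$ is central in $U(\mathfrak{gl}_N)$. On a highest weight vector of weight $\mu$ it acts by $\prod_j(u+\mu_j-j+1)$.

**Lemma 2.** *Let $W$ be a module over $\mathfrak{gl}_{N+1}$, with indices $0,1,\dots,N$ and Capelli determinant $C(u)$. Suppose that $\eta\in W$ satisfies*

$$
E_{ij}\eta=0\ \ (1\le i<j\le N),\qquad E_{jj}\eta=(g_j+j-1)\eta\ \ (1\le j\le N),\qquad C(u)\eta=\chi(u)\eta .
$$

*Put $\mathfrak m=\operatorname{span}\{E_{ji}:1\le i<j\le N\}$. In both cases below, $T\eta$ is killed by all $E_{ij}$ with $1\le i<j\le N$.*

*(a) For $T=E^{1\dots N-1,\,N}_{1\dots N-1,\,0}(-g_N)$ and $\delta=\prod_{j<N}(g_j-g_N)$,*

$$
T\eta\equiv\delta E_{N0}\eta\pmod{\mathfrak mW},\qquad E_{0N}T\eta=-\chi(-g_N)\eta .
$$

*(b) For $T=E^{0,2\dots N}_{1,2\dots N}(-g_1)$ and $\delta=\prod_{j>1}(g_j-g_1)$,*

$$
T\eta\equiv\delta E_{01}\eta\pmod{\mathfrak mW},\qquad E_{10}T\eta=-\chi(1-g_1)\eta .
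$$

*Proof.* (a) Put $u=-g_N$. We first observe:

$(*)$ A minor at $u$ with rows $1,\dots,N$ that contains column $N$ kills $\eta$.

To see this, move column $N$ to the last place and use the column expansion. The last factor is $E_{aN}(u-N+1)$ with $1\le a\le N$, and it kills $\eta$.

For $1\le i<j\le N$, each term of $[E_{ij},T]$ has a repeated row, has a repeated column, or is covered by $(*)$. Hence $E_{ij}T\eta=0$.

Next write $T=E^{N,1\dots N-1}_{0,1\dots N-1}(u)$ and expand along the first row. The terms beginning with $E_{Nj}$, $1\le j<N$, send $\eta$ into $\mathfrak mW$. The remaining term gives $E_{N0}E^{1\dots N-1}_{1\dots N-1}(u)\eta=\delta E_{N0}\eta$.

Finally, expand $-C(u)=E^{0,1\dots N-1,N}_{N,1\dots N-1,0}(u)$ along the first row. The cofactors are minors at $u$ with rows $1,\dots,N$. By $(*)$, only the term $E_{0N}T$ survives on $\eta$.

(b) Put $u=-g_1$. A minor at $u$ with columns $1,\dots,N$ that contains row $1$ kills $\eta$: move that row to the last place and use the row expansion. As in (a), this gives $E_{ij}T\eta=0$.

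Expanding $T$ along its first column gives

$$
T\eta\equiv E_{01}E^{2\dots N}_{2\dots N}(u-1)\eta=\delta E_{01}\eta\pmod{\mathfrak mW}.
$$

Finally, expand $-C(u+1)=E^{1,0,2\dots N}_{0,1,2\dots N}(u+1)$ along its first column. The cofactors are minors at $u$ with columns $1,\dots,N$. All except $T$ contain row $1$, so only $E_{10}T$ survives on $\eta$. ∎

### 3.2 Proof of Proposition 1

(i) Let $\xi\in V'$ be a nonzero weight vector. The commutation relations give two facts.

- For $i<0$, the operator $E_{i0}=-F_i^*$ preserves the set of vectors of $V'$ killed by all $E_{j0}$ with $j<i$.
- For $i>0$, the operator $E_{0i}=F_i^*$ preserves the set of vectors of $V'$ killed by all $E_{j0}$ with $j<0$ and all $E_{0j}$ with $j>i$.

Apply to $\xi$ the operators $F_{-s}^*,\dots,F_{-1}^*,F_t^*,\dots,F_1^*$ in this order, each to the highest power that leaves a nonzero vector. The result is a nonzero weight vector $v=(F^\gamma)^*\xi\in V^+$, and

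$$
\langle\xi,\pi F^\gamma v\rangle=\|v\|^2\ne0.
$$

So the span in (i) has zero orthogonal complement in each weight space of $V'$.

(ii) We apply the factors of $F^\gamma$ to $v$ one at a time. While applying $F_i$, we work with the interval $\mathcal A=[0,i]$ if $i>0$, and $\mathcal A=[i,t]$ if $i<0$. These intervals increase as we proceed. Put

$$
\mathfrak m_{\mathcal A}=\operatorname{span}\{E_{j'j}:j<j'\text{ in }\mathcal A\setminus\{0\}\}.
$$

Since $i$ is an endpoint of $\mathcal A$, the operator $F_i$ commutes with $\mathfrak m_{\mathcal A}$.

Let $y$ be the vector obtained from $v$ by the factors applied so far. We show by induction that $\eta=\pi y$ satisfies

$$
\eta\in U(\mathfrak{gl}_{\mathcal A})v,\qquad y\equiv\eta\pmod{\mathfrak m_{\mathcal A}V}. \tag{6}
$$

This holds for $y=v$, and it persists when $\mathcal A$ grows.

By (6), the Capelli determinant of $\mathfrak{gl}_{\mathcal A}$ acts on $\eta$ as it does on $v$, namely by

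$$
\chi(u)=\prod_{j\in\mathcal A}(u+l_j+\min\mathcal A).
$$

Relabel $\mathcal A\setminus\{0\}$ increasingly as $1,\dots,N$, and apply Lemma 2(a) if $i>0$ and Lemma 2(b) if $i<0$. Suppose that we are applying $F_i$ for the $x$-th time, $1\le x\le\gamma_i$. Up to the common shift $\min\mathcal A$, the numbers $g$ of the lemma are $h_j$ at the indices $j\neq i$. At the index $i$ the number is $l_i+x$ if $i>0$, and $l_i-x+1$ if $i<0$.

We obtain $T\eta\equiv\delta F_i\eta \pmod{\mathfrak m_{\mathcal A}V}$ and $F_i^*T\eta=\theta\eta$, where

$$
\begin{aligned}
i>0:&\qquad\delta=\prod_{0<j<i}(h_j-l_i-x),&\theta&=x\prod_{0\le j<i}(l_j-l_i-x);\\
i<0:&\qquad\delta=\prod_{j>i,\,j\ne0}(h_j-l_i+x-1),&\theta&=x\prod_{j>i}(l_j-l_i+x).
\end{aligned}
$$

By hypothesis $\delta\ne0$. Put $\eta'=\delta^{-1}T\eta\in U(\mathfrak{gl}_{\mathcal A})v$.

The $E_{jj'}$ with $j<j'$ not both in $\mathcal A$ span a space normalised by $\mathfrak{gl}_{\mathcal A}$. They kill $v$, so they kill $\eta'$. Together with Lemma 2, this shows $\eta'\in V'$. Moreover $F_iy\equiv F_i\eta\equiv\eta'\pmod{\mathfrak m_{\mathcal A}V}$. Hence $\eta'=\pi F_iy=\pi F_i\eta$, and (6) holds at the next step.

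Finally,

$$
\|\eta'\|^2=\langle F_i\eta,\eta'\rangle=\langle\eta,F_i^*\eta'\rangle=\frac\theta\delta\|\eta\|^2 .
$$

The product of these ratios over all steps is (5). ∎

The proof shows that $\pi F^\gamma v$ is obtained from $v$ by applying the operators $\delta^{-1}T$ in succession. In the realisations below, this writes the embedding factors as explicit differential operators.

## 4. Proof of Theorem A

The elements of $\mathcal H_{\alpha,\beta}\otimes S_r$ lie in

$$
V=\mathbb C[z_1,\dots,z_s,\bar z_1,\dots,\bar z_t,w].
$$

Any defining equation that involves another vector variable contains a derivative in such a variable, so it holds automatically on $V$. We may therefore work in $V$. By (F1) we have $s+t\le n$, however large $k$ is. This is why no stable range is needed.

Put $\bar z_0=w$. Define $(x_j,y_j)=(\bar z_j,\partial_{\bar z_j})$ for $0\le j\le t$, and $(x_{-i},y_{-i})=(-\partial_{z_i},z_i)$ for $1\le i\le s$. These satisfy the canonical commutation relations, so $E_{ij}=x_i\cdot y_j$ defines an action of $\mathfrak{gl}_I$. It commutes with $\mathsf U(n)$ and satisfies the hypotheses of Section 3. Its weight spaces are the spaces of fixed multidegree.

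Directly from the definitions,

$$
F_j=X_j,\qquad F_{-i}=Y_i,\qquad \pi=\Pi|_V,\qquad V^+=\bigoplus\mathcal M_{a;b},
$$

where the sum is over the spaces $\mathcal M_{a;b}$ contained in $V$.

By Proposition 1(i), $\mathcal H_{\alpha,\beta}\otimes S_r$ is the sum of the spaces $\mathcal I_{a;b}\mathcal M_{a;b}$ with all $c_i,d_j\ge0$ and $|\alpha|-|a|+|b|-|\beta|=r$. By (F1), we may assume that $a,b$ are partitions with $\ell(a)+\ell(b)\le n$.

For $v\in\mathcal M_{a;b}$, $\gamma_j=d_j$ and $\gamma_{-i}=c_i$, we have

$$
l_j=b_j-j,\qquad h_j=\beta_j-j+1,\qquad l_{-i}=i-n-a_i,\qquad h_{-i}=i-n-\alpha_i .
$$

Substitute these in (5). In the factors with two negative indices use $(x)_c=(-1)^c(1-x-c)_c$; the signs cancel between numerator and denominator. The result is (2).

All denominators in (2) are positive, because $\alpha,\beta$ are partitions and $n+1-i-j\ge n+1-s-t\ge1$. So Proposition 1(ii) applies.

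If $\beta_j>b_{j-1}$, the product $(b_{j-1}-\beta_j+1)_{d_j}$ runs from a nonpositive integer to $b_{j-1}-b_j\ge0$. Hence $K_{a;b}=0$. In the same way, $K_{a;b}=0$ if $\alpha_i>a_{i-1}$ for some $i\ge2$. In the remaining cases $a\prec\alpha$ and $\beta\prec b$, and every factor of (2) is positive.

The nonzero summands are therefore exactly those listed. By (F1) they are irreducible and pairwise inequivalent, hence orthogonal. On $\mathcal M_{a;b}$ we have $\mathcal I_{a;b}^*\mathcal I_{a;b}=K_{a;b}$, where $\mathcal I_{a;b}^*$ is the adjoint of the embedding. This gives the inversion and Parseval formulas. ∎

## 5. Proof of Theorem B

(i) Put $(x_0,x_1,x_2)=(Jz,\bar z,w)$. Let $f_{ij}=x_i\cdot\partial_{x_j}$, and let $D=f_{00}+f_{11}+f_{22}$ be the total degree. Put

$$
\omega_0=\omega(x_1,x_2),\qquad\omega_1=\omega(x_2,x_0),\qquad\omega_2=\omega(x_0,x_1).
$$

The $f_{ij}$ satisfy the relations of $\mathfrak{gl}_3$, and the $\omega_i$ commute with each other. The Leibniz rule and $J^2=-1$ give

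$$
[f_{ji},\omega_l]=\delta_{ij}\omega_l-\delta_{jl}\omega_i,\qquad[\omega_i^*,\omega_j]=\delta_{ij}(D+n)-f_{ij}.
$$

These relations and their adjoints say that the operators

$$
E_{ij}=\tfrac12\delta_{ij}D-f_{ji},\qquad E_{i,-1}=\omega_i,\qquad E_{-1,i}=-\omega_i^*,\qquad E_{-1,-1}=-\tfrac12D-n
$$

(with $0\le i,j\le2$) satisfy the relations of $\mathfrak{gl}_4$. They commute with $\mathsf{Sp}(p)$. The hypotheses of Section 3 hold for $V=\mathcal P$, with $s=1$ and $t=2$. In this notation

$$
A_1=-E_{21},\quad A_2=-E_{20},\quad B_1=E_{0,-1},\quad B_2=-E_{1,-1},\quad R=-E_{10}.
$$

The index pairs of $A_1,A_2,B_1,B_2$ form a connected graph on $\{-1,0,1,2\}$. So these operators and their adjoints generate $\mathfrak{sl}_4$. The signs $\varepsilon=(-1,1,1,1)$ give the real form $\mathfrak{su}(1,3)$.

The $\mathfrak{sl}_2$ generated by $R$ and $R^*$ preserves total degree and normalises the span of the Dirac operators. Its highest weight vectors among the q-monogenics form $\bigoplus\mathcal Q_\lambda$, and $\mathcal Q_\lambda$ has highest weight $\lambda_1-\lambda_2$. This proves (i).

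(ii) The space $V'$ is the joint kernel of $E_{12}=-X^*$, $E_{-1,1}=Y^*$ and their commutator. It is therefore the space of h-monogenics, and $\pi=\Pi_{\mathcal M}$. Also $V^+=\bigoplus\mathcal Q_\lambda$, and

$$
F^\gamma=\pm B_1^cA_2^eR^d\qquad\text{for }(\gamma_{-1},\gamma_1,\gamma_2)=(c,d,e).
$$

The operator $\pi F^\gamma$ maps $\mathcal Q_\lambda$ into $\mathcal M^{(r)}_{a,b}$, where

$$
a=\lambda_2+d+e,\qquad b=\lambda_1-d+c,\qquad r=\lambda_0-e+c .
$$

Solving for $c,d,e$ gives the values in the theorem. By Proposition 1(i), $\mathcal M_{a,b}^{(r)}$ is the sum of the spaces $\mathcal J_\lambda\mathcal Q_\lambda$ for which $c,d,e$ are nonnegative integers. By (F2) we may assume that $\lambda$ is a partition with $\ell(\lambda)\le p$. We may also assume $d\le\lambda_1-\lambda_2$, since otherwise $R^d\mathcal Q_\lambda=0$.

After subtracting the common constant $|\lambda|/2$, the parameters of Proposition 1 are

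$$
(l_{-1},l_0,l_1,l_2)=(1-n-|\lambda|,\,-\lambda_2,\,-\lambda_1-1,\,-\lambda_0-2),\qquad(h_1,h_2)=(d-\lambda_1,\ e-\lambda_0-1).
$$

Since $\lambda_0-\lambda_1+d-e=r-b$, formula (5) becomes (3).

As $\mathcal M_{a,b}^{(r)}\ne0$, (F1) gives $r\ge b$. So all denominators are positive, except when $p=1$, $e=0$ and $c>0$. In that case $\lambda=(\lambda_0,0,0)$ and $d=0$, and $v\in\mathcal Q_\lambda$ depends only on $w$. Then $B_1^cv=\omega(\bar z,w)^cv$ is already h-monogenic. The relation $[B_1^*,B_1]=n+f_{11}+f_{22}$ gives

$$
\|B_1^cv\|^2=c!\,(n+\lambda_0)_c\|v\|^2,
$$

which is (3) with the stated convention. Thus the norm formula holds in all cases.

If $e>\lambda_0-\lambda_1$, the factor $(\lambda_0-\lambda_1-e+1)_e$ vanishes. If $e\le\lambda_0-\lambda_1$, all factors of (3) are positive, except possibly the last quotient when $p=1$. For $p=1$ we have $a=e$ and $b=c$, and (F1) forces $ab=0$. So that quotient equals $1$.

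Hence the nonzero summands are exactly those with $0\le d\le\lambda_1-\lambda_2$ and $0\le e\le\lambda_0-\lambda_1$. These are the stated inequalities. Each $\lambda$ occurs at most once, so the summands are orthogonal by (F2).

(iii) The classical decomposition $\mathcal P=\bigoplus|z|^{2j}\mathcal H_{\alpha,\beta}\otimes S_r$ is orthogonal. For $h\in\mathcal H_{\alpha,\beta}\otimes S_r$ we have

$$
(\partial_z\cdot\partial_{\bar z})|z|^{2j}h=j(n+\alpha+\beta+j-1)|z|^{2j-2}h,
$$

so $\||z|^{2j}h\|^2=j!\,(n+\alpha+\beta)_j\|h\|^2$. Now apply Theorem A and part (ii). ∎

## 6. Proof of Theorem C

We use three known rules.

- **Branching** [GW]. The irreducible $\mathfrak{gl}_{m+1}$-module of highest weight $\lambda$ restricts to $\mathfrak{gl}_m$ as $\bigoplus_{\nu\prec\lambda}W_\nu$. Here $\nu$ has at most $m$ parts and $W_\nu$ is irreducible of highest weight $\nu$.
- **Pieri's rule** [GW]. As $\mathfrak{gl}_m$-modules, $\operatorname{Sym}(\mathbb C^m)\otimes W_\nu\cong\bigoplus_{\mu\succ\nu}W_\mu$, where $\mu$ has at most $m$ parts.
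- **Sundaram's rule** ([S]; [O, Theorem 3.2(1)]). Let $\ell(\lambda),\ell(\mu)\le p$. The multiplicity of the $\mathsf{Sp}(p)$-module $V_\lambda$ in $V_\mu\otimes\operatorname{Sym}^r\mathbb C^{2p}$ is the number of partitions $\nu$ with $\nu\prec\lambda$, $\nu\prec\mu$ and $|\lambda|+|\mu|-2|\nu|=r$.

In the last rule, $\ell(\mu)\le m$ forces $\ell(\nu)\le m$ and $\ell(\lambda)\le m+1$. By (F2), the two sides of the map

$$
\sum\mathcal E_{\lambda,\nu}:\ \bigoplus_{(\lambda,\nu)\text{ as in (4)}}\mathcal Q_\lambda\longrightarrow\mathcal H^{\mathbb H}_\mu\otimes S_r \tag{7}
$$

therefore have the same dimension. It suffices to prove that (7) is onto.

**Step 1: reduction to harmonics in all the variables.** Let $\widehat{\mathcal H}$ be the joint kernel of the $\omega_{ij}^*$ for $0\le i<j\le m$. Its orthogonal complement is $\sum\omega_{ij}\mathcal P$. By induction on the degree, $\mathcal P=\mathbb C[\omega_{ij}]\widehat{\mathcal H}$.

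Put $\mathfrak m=\operatorname{span}\{e_{ji}:1\le i<j\le m\}$. The projection $\Pi^{\mathbb H}$ kills $\mathfrak m\mathcal P$, and it kills $\omega_{ij}\mathcal P$ for $i,j\ge1$. Since $\omega_{i0}=B_i$, it follows that

$$
\Pi^{\mathbb H}\mathcal P=\Pi^{\mathbb H}\big(\mathbb C[B_1,\dots,B_m]\,\widehat{\mathcal H}\big). \tag{8}
$$

**Step 2: branching.** The operators $e_{ij}$, $0\le i,j\le m$, preserve $\widehat{\mathcal H}$ and the total degree, and $e_{ij}^*=e_{ji}$. So $\widehat{\mathcal H}$ is a sum of finite-dimensional irreducible modules $V=U(\mathfrak{gl}_{m+1})v$. Their highest weight vectors $v$ lie in the spaces $\mathcal Q_\lambda$.

Fix such a $v\ne0$, and put $\bar\lambda=(\lambda_1,\dots,\lambda_m)$. The decomposition $V=\bigoplus_{\nu\prec\lambda}W_\nu$ is orthogonal. Apply Proposition 1(i) to $V$, with $s=0$, $t=m$ and $F_i=A_i$. It shows that $W_\nu$ has the highest weight vector $\eta_\nu=\pi A^{\nu-\bar\lambda}v$, in multi-index notation.

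The weight $\nu$ occurs in $W_\rho$ only if $|\rho|=|\nu|$ and $\rho\unrhd\nu$ in the dominance order. Therefore

$$
A^{\nu-\bar\lambda}v\in\eta_\nu+\sum_{\rho\rhd\nu}W_\rho . \tag{9}
$$

**Step 3: multiplication by the $B_i$.** For $i,j,l\ge1$ we have $[e_{ij},B_l]=\delta_{jl}B_i$. So the map

$$
\operatorname{Sym}(\mathbb C^m)\otimes W_\rho\to\mathcal P,\qquad q\otimes\xi\mapsto q(B)\xi,
$$

is $\mathfrak{gl}_m$-equivariant. Its composite with $\Pi^{\mathbb H}$ factors through the $\mathfrak m$-coinvariants of the source.

Since $W_\rho=U(\mathfrak m)\eta_\rho$, these coinvariants are spanned by the classes of the vectors $q\otimes\eta_\rho$. By Pieri's rule, their part of weight $\mu$ vanishes unless $\rho\prec\mu$. Hence the part of $\Pi^{\mathbb H}(\mathbb C[B]W_\rho)$ of multidegree $\mu$ in $u_1,\dots,u_m$ is zero unless $\rho\prec\mu$. When $\rho\prec\mu$, it is spanned by

$$
\psi_\rho(v)=\Pi^{\mathbb H}B^{\mu-\rho}\eta_\rho ,
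$$

which has degree $|\lambda|+|\mu|-2|\rho|$ in $w$. By (8), the vectors $\psi_\nu(v)$, with $v\in\mathcal Q_\lambda$ and $(\lambda,\nu)$ as in (4), span $\mathcal H_\mu^{\mathbb H}\otimes S_r$.

**Step 4: triangularity.** Apply $\Pi^{\mathbb H}B^{\mu-\nu}$ to (9). By Step 3,

$$
\mathcal E_{\lambda,\nu}v\in\psi_\nu(v)+\sum_{\rho\rhd\nu}\mathbb C\,\psi_\rho(v),
$$

where only those $\rho$ occur for which $(\lambda,\rho)$ satisfies (4). This system is unitriangular, so the vectors $\mathcal E_{\lambda,\nu}v$ have the same span as the vectors $\psi_\nu(v)$. Thus (7) is onto, and hence bijective. ∎
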